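\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\CG}{\mathcal G}
\newcommand{\CF}{\mathcal F}
\newcommand{\CT}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\plainL}[1]{\textup{\textsf{L}}^{#1}}
\newcommand{\plainH}[1]{\textup{\textsf{H}}^{#1}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\iop}{\mathsf{Int}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Density matrix in momentum space]
{A momentum space proof of the eigenvalue bound for the one-particle density matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
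We give a short proof of Sobolev's bound $\lambda_k\le Ck^{-8/3}$ for the
eigenvalues of the one-particle density matrix of an atom. The proof requires
no regularity theory for the eigenfunction.
\end{abstract}

\maketitle

\section{Introduction}

An atom with nuclear charge $Z>0$ and $N$ electrons at the points
$x_1,\dots,x_N\in\R^3$ has the Hamiltonian
\begin{align}\label{eq:ham}
H=\sum_{k=1}^N\Big(-\Delta_k-\frac{Z}{|x_k|}\Big)
+\sum_{1\le j<k\le N}\frac{1}{|x_j-x_k|}.
\end{align}
By Kato's theorem, $H$ is self-adjoint and bounded from below in
$\plainL2(\R^{3N})$, with domain $\plainH2(\R^{3N})$; see
\cite[Theorems X.12, X.16]{RS}. Fix $\psi\in\plainH2(\R^{3N})$ and $E\in\R$
with $H\psi=E\psi$. No permutation symmetry is imposed on $\psi$. Writing
$\bx=(\hat\bx,x)$, where $\hat\bx=(x_1,\dots,x_{N-1})$ and $x=x_N$, one
associates with $\psi$ the one-particle density matrix
\begin{align}\label{eq:den}
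\gamma(x,y)=\int_{\R^{3N-3}}\overline{\psi(\hat\bx,x)}\,\psi(\hat\bx,y)\,d\hat\bx .
\end{align}
This is the kernel of a non-negative trace class operator $\Gamma$ in
$\plainL2(\R^3)$. Let $\lambda_1(\Gamma)\ge\lambda_2(\Gamma)\ge\dots$ be its
positive eigenvalues, repeated according to multiplicity. For $N=1$ the
operator has rank one, so we assume that $N\ge2$. We also assume that
\begin{align}\label{eq:exp}
|\psi(\bx)|\lesssim e^{-\varkappa_0|\bx|_1},\quad \bx\in\R^{3N},
\end{align}
for some $\varkappa_0>0$. This is automatic if $E$ lies below the essential
spectrum \cite{DHSV}. The purpose of this note is to give a simple proof of the
following result of A.V.~Sobolev \cite[Theorem 1.1]{Sob1}.

\begin{thm}\label{thm:main}
If the eigenfunction $\psi$ satisfies \eqref{eq:exp}, then
\begin{align}\label{eq:main}
0<\lambda_k(\Gamma)\lesssim k^{-\frac83},\quad k=1,2,\dots,
\end{align}
where the constant does not depend on $k$.
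\end{thm}

\begin{remark}
\begin{enumerate}
\item As in \cite{Sob1}, the first inequality in \eqref{eq:main} reflects the
convention that only positive eigenvalues are listed. For the fact that there
are infinitely many of them, which we do not use, see \cite{Fri}.
\item In general the exponent $8/3$ cannot be improved, see the asymptotic
formulas in \cite{Sob2,FSob}.
\item Our proof applies unchanged to molecules with fixed nuclei. It also gives
the bound of \cite{Sob3} for the kinetic energy density operator, see
Sect.~\ref{sect:proof}. We do not pursue the weighted estimates of
\cite[Theorem 3.1]{Sob1}, nor the refinements of \cite{Sob4} (explicit
dependence of the constant on $\psi$, polynomial decay in place of
\eqref{eq:exp}).
\end{enumerate}
\end{remark}

The earlier proofs begin with the factorization $\Gamma=\Psi^*\Psi$, where
$\Psi$ is the integral operator with kernel $\psi(\hat\bx,x)$, and so does ours.
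In \cite{Sob1} the singular values of $\Psi$ are estimated by combining the
pointwise bounds of S.~Fournais and T.\O.~S\o rensen \cite{FS} for the
derivatives of $\psi$ with the theory of integral operators of M.S.~Birman and
M.Z.~Solomyak \cite{BS77}. The recent paper \cite{FSob} uses the same two
ingredients in the setting of Besov spaces. Closest to this note is Sobolev's
second proof \cite{Sob4}. It dispenses with \cite{BS77} and estimates the
singular values through the Fourier transform of $\psi$ in the variable $x$, an
idea that we adopt. The decay of this transform, however, is still derived in
\cite{Sob4} from \cite{FS}, and hence from Jastrow factors and elliptic
estimates near the coalescence points. For the related problem of M\"uller
minimizers, R.L.~Frank, L.~Meng, P.T.~Nam and H.~Siedentop \cite{FMNS} avoid
pointwise bounds: they derive Besov regularity of the kernel from its equation
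by finite differences, and then apply spectral estimates for integral operators.

We do not study the smoothness of $\psi$ at all. Let $\Phi(\zeta)$ be the
Fourier transform of $\psi$ in $x$, viewed as a function with values in
$\plainL2(\R^{3N-3})$. By \eqref{eq:exp} it is holomorphic in a tube around
$\R^3$. The Schr\"odinger equation shows directly that
$\|\Phi(\zeta)\|\lesssim(1+|\zeta|)^{-4}$ in this tube: two powers come from the
kinetic energy, and two from the Fourier transform of the Coulomb potential.
The positions of the other electrons enter the interaction only through factors
of modulus one, so coalescence points play no role. Truncating the Taylor series
of $\Phi$ then gives finite rank approximations of $\Psi$ that are accurate
enough for \eqref{eq:main}.

The tools are classical. The momentum space form of the Coulomb problem is
familiar from V.~Fock's work \cite{Fock}, and H.~Yserentant \cite{Ys} used it to
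obtain weighted $\plainL1$-bounds for the full Fourier transform of $\psi$.
Complex shifts of the momentum are the basis of the Combes--Thomas method
\cite{CT}, and piecewise polynomial approximation of kernels underlies
\cite{BS77}. For real $\xi$, the $|\xi|^{-8}$ tail of the momentum density
$\|\Phi(\xi)\|^2$ is well known in physics, see e.g.\ \cite{Kim}.

Sect.~\ref{sect:ingr} recalls two standard facts and proves a lemma on operators
with holomorphic kernels. The function $\Phi$ is estimated in
Sect.~\ref{sect:prep}, and Theorem \ref{thm:main} is deduced in
Sect.~\ref{sect:proof}.

The following notation is used throughout.

\textit{Norms.} For a vector $x$ we write $|x|$, $|x|_1$ and $|x|_\infty$ for its
Euclidean, $\ell_1$- and maximum norms, and $\jp{x}=(1+|x|^2)^{1/2}$. The symbols
$\|\cdot\|$ and $(\cdot,\cdot)$ refer to the Hilbert space $\CG$, which is
arbitrary (separable) in Sect.~\ref{sect:ingr} and equals $\plainL2(\R^{3N-3})$
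afterwards. The inner product is linear in the first argument.

\textit{Momenta.} We set $(\CF u)(\xi)=\int e^{-i\xi\cdot x}u(x)\,dx$, so that
$(2\pi)^{-3/2}\CF$ is unitary in $\plainL2(\R^3)$. The dot product is extended
to $\C^3$ bilinearly. For $\varkappa>0$ we define the tube
\begin{align*}
\CT_\varkappa=\{\zeta=\xi+ia:\ \xi,a\in\R^3,\ |a|_\infty<\varkappa\}.
\end{align*}

\textit{Bounds.} The relation $X\lesssim Y$ means that $X\le CY$, where $C$ may
depend on fixed data, such as $N,Z,E,\psi,\varkappa$, but not on any variable,
index or auxiliary parameter.

\section{Ingredients of the proof}\label{sect:ingr}

\subsection{The Coulomb potential}
The Fourier transform of $|x|^{-1}$ is $4\pi|\eta|^{-2}$. Consequently, for
$u\in\plainL1(\R^3)\cap\plainL2(\R^3)$ and all $\xi,y\in\R^3$,
\begin{align}\label{eq:coul}
\int_{\R^3}e^{-i\xi\cdot x}\,\frac{u(x)}{|x-y|}\,dx
=\frac{1}{2\pi^2}\int_{\R^3}\frac{e^{-i\eta\cdot y}}{|\eta|^2}\,(\CF u)(\xi-\eta)\,d\eta .
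\end{align}
To justify this, note that $|\eta|^{-2}$ is integrable on $\{|\eta|<1\}$ and
square integrable on $\{|\eta|\ge1\}$, and use Fubini's theorem for the first
part and Parseval's identity for the second. The same splitting gives
\begin{align}\label{eq:split}
\int_{\R^3}\frac{|w(\xi-\eta)|}{|\eta|^2}\,d\eta
\lesssim\|w\|_{\plainL\infty}+\|w\|_{\plainL2},\quad \xi\in\R^3 .
\end{align}

\subsection{Compact operators}
Let $s_1(T)\ge s_2(T)\ge\dots$ be the singular values of a compact operator $T$,
continued by zeros if $T$ has finite rank, and let $\|T\|_{\HS}$ be its
Hilbert--Schmidt norm. If $\rank K\le k$, then by the min-max principle (see
\cite[Ch.~11]{BS}),
\begin{align}\label{eq:rank}
s_{2k}(T)\le s_k(T-K)\le k^{-\frac12}\|T-K\|_{\HS}.
\end{align}
A function $\Phi\in\plainL2(\R^3;\CG)$ defines the operator
\begin{align*}
\iop(\Phi):\plainL2(\R^3)\to\CG,\qquad
\iop(\Phi)v=\int_{\R^3}\Phi(\xi)v(\xi)\,d\xi,
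\end{align*}
and $\|\iop(\Phi)\|_{\HS}=\|\Phi\|_{\plainL2(\R^3;\CG)}$.

\subsection{Operators with holomorphic kernels}

\begin{lem}\label{lem:hol}
Let $\Phi:\CT_\varkappa\to\CG$ be holomorphic, and suppose that
$\|\Phi(\xi+ia)\|\lesssim\jp{\xi}^{-\sigma}$ on $\CT_\varkappa$ for some
$\sigma>3/2$. Then
\begin{align*}
s_k(\iop(\Phi))\lesssim k^{-\frac{\sigma}{3}},\quad k=1,2,\dots.
\end{align*}
\end{lem}

\begin{proof}
Tile $\R^3$ by the cubes $\CC_n=\varkappa\big(n+[-\frac12,\frac12)^3\big)$,
$n\in\Z^3$. The open polydisc with centre $\varkappa n$ and radius $\varkappa$
lies in $\CT_\varkappa$, and on it $\|\Phi\|\lesssim\jp{n}^{-\sigma}$. Expanding
$\Phi$ in its Taylor series in each of these polydiscs, we obtain
\begin{align}\label{eq:taylor}
\Phi(\xi)=\sum_{m\in\mathbb N_0^3}\,\sum_{n\in\Z^3}c_{n,m}\,p_{n,m}(\xi),
\quad \xi\in\R^3,
\end{align}
where $c_{n,m}\in\CG$, and $p_{n,m}(\xi)$ equals $(\varkappa^{-1}\xi-n)^m$ on
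$\CC_n$ and zero elsewhere. By Cauchy's inequalities and the choice of the cubes,
\begin{align*}
\|c_{n,m}\|\lesssim\jp{n}^{-\sigma},\qquad |p_{n,m}(\xi)|\le2^{-|m|_1}.
\end{align*}

For $R>0$ put $R_m=2^{-|m|_1/(2\sigma-3)}R$, and let $\Phi_R$ be the sum of
those terms in \eqref{eq:taylor} for which $\jp{n}\le R_m$. Since $\jp{n}\ge1$,
the bounds
\begin{align*}
\#\{n:\jp{n}\le t\}\lesssim t^3,\qquad
\sum_{\jp{n}>t}\jp{n}^{-2\sigma}\lesssim t^{3-2\sigma}
\end{align*}
hold for all $t>0$. Each term of \eqref{eq:taylor} defines an operator of rank
at most one, so
\begin{align*}
\rank\iop(\Phi_R)\lesssim\sum_m R_m^3\lesssim R^3 .
\end{align*}
For fixed $m$ the functions $p_{n,m}$ are supported on disjoint cubes. Hence, by
the triangle inequality in $m$,
\begin{align*}
\|\iop(\Phi)-\iop(\Phi_R)\|_{\HS}
&\lesssim\sum_m2^{-|m|_1}\Big(\sum_{\jp{n}>R_m}\jp{n}^{-2\sigma}\Big)^{\frac12}\\
&\lesssim R^{\frac32-\sigma}\sum_m2^{-|m|_1/2}\lesssim R^{\frac32-\sigma}.
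\end{align*}
Take $R=ck^{1/3}$, with the constant $c>0$ so small that the rank does not
exceed $k$. Then \eqref{eq:rank} gives
$s_{2k}(\iop(\Phi))\lesssim k^{-1/2}k^{1/2-\sigma/3}=k^{-\sigma/3}$. As the
singular values are finite and non-increasing, the lemma follows.
\end{proof}

\section{Estimate in momentum space}\label{sect:prep}

From now on $\CG=\plainL2(\R^{3N-3})$ and $\varkappa=\varkappa_0/2$. We separate
the last electron from the others by writing
\begin{align*}
H=\hat H-\Delta_x+U,\qquad
U(\hat\bx,x)=-\frac{Z}{|x|}+\sum_{j=1}^{N-1}\frac{1}{|x-x_j|}.
\end{align*}
Here $\hat H$ is the operator \eqref{eq:ham} for $N-1$ electrons. It is
self-adjoint and bounded from below in $\CG$.

We regard $\psi$ and $U\psi$ as $\CG$-valued functions of $x$. Since
$|x-x_j|^{-2}$ is locally integrable in $x_j$, uniformly in $x$, the bound
\eqref{eq:exp} implies that
\begin{align}\label{eq:decay}
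\|\psi(\,\cdot\,,x)\|+\|(U\psi)(\,\cdot\,,x)\|
\lesssim\big(1+|x|^{-1}\big)e^{-2\varkappa|x|_1}.
\end{align}
For $\zeta=\xi+ia\in\CT_\varkappa$ we have
$|e^{-i\zeta\cdot x}|=e^{a\cdot x}\le e^{\varkappa|x|_1}$. Therefore the integrals
\begin{align*}
\Phi(\zeta)=\int_{\R^3}e^{-i\zeta\cdot x}\psi(\,\cdot\,,x)\,dx,\qquad
F(\zeta)=\int_{\R^3}e^{-i\zeta\cdot x}(U\psi)(\,\cdot\,,x)\,dx
\end{align*}
define holomorphic $\CG$-valued functions on $\CT_\varkappa$.

\begin{lem}\label{lem:phi}
The bound $\|\Phi(\xi+ia)\|\lesssim\jp{\xi}^{-4}$ holds on $\CT_\varkappa$.
\end{lem}

\begin{proof}
Fix $a$ with $|a|_\infty<\varkappa$, and set
\begin{align*}
f(\xi)=\|\Phi(\xi+ia)\|,\qquad h(\xi)=\|F(\xi+ia)\|.
\end{align*}
All bounds below are uniform in $a$. By \eqref{eq:decay}, the functions
$e^{a\cdot x}\psi$ and $e^{a\cdot x}U\psi$ belong to $\plainL1(\R^3;\CG)$ and to
$\plainL2(\R^3;\CG)$. Taking their Fourier transforms, we see that
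\begin{align}\label{eq:start}
\|f+h\|_{\plainL\infty}+\|f+h\|_{\plainL2}\lesssim1 .
\end{align}

\textit{Step 1: the kinetic energy.}
Let $g\in D(\hat H)$. Testing the equation $H\psi=E\psi$ against
$g(\hat\bx)\varphi(x)$ with smooth compactly supported $\varphi$, we find that
\begin{align*}
-\Delta_x\big(\psi(\,\cdot\,,x),g\big)+\big(\psi(\,\cdot\,,x),(\hat H-E)g\big)
+\big((U\psi)(\,\cdot\,,x),g\big)=0
\end{align*}
in the sense of distributions on $\R^3$. The Fourier transform of this identity is
\begin{align*}
\zeta\cdot\zeta\,\big(\Phi(\zeta),g\big)+\big(\Phi(\zeta),(\hat H-E)g\big)
+\big(F(\zeta),g\big)=0 .
\end{align*}
It holds for real $\zeta$, and hence, by analyticity, for all
$\zeta\in\CT_\varkappa$. Since $\hat H$ is self-adjoint, it follows that
$\Phi(\zeta)\in D(\hat H)$ and
\begin{align*}
(\hat H-E+\zeta\cdot\zeta)\,\Phi(\zeta)=-F(\zeta).
\end{align*}
Take the real part of the inner product with $\Phi(\zeta)$. As $\hat H$ is
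bounded from below and $\operatorname{Re}(\zeta\cdot\zeta)\ge|\xi|^2-3\varkappa^2$,
we get $(|\xi|^2-C)f^2\le hf$ with some constant $C$. Thus
\begin{align}\label{eq:kin}
w(\xi):=\jp{\xi}^2f(\xi)\lesssim f(\xi)+h(\xi).
\end{align}
In view of \eqref{eq:start}, this shows that
$\|w\|_{\plainL\infty}+\|w\|_{\plainL2}\lesssim1$.

\textit{Step 2: the potential.}
For fixed $\hat\bx$ apply \eqref{eq:coul} to $u(x)=e^{a\cdot x}\psi(\hat\bx,x)$,
which is in $\plainL1\cap\plainL2$ by \eqref{eq:exp}, with
$y=0,x_1,\dots,x_{N-1}$. This gives
\begin{align*}
F(\zeta)=\frac{1}{2\pi^2}\int_{\R^3}
\Big(-Z+\sum_{j=1}^{N-1}e^{-i\eta\cdot x_j}\Big)
\Phi(\zeta-\eta)\,\frac{d\eta}{|\eta|^2}.
\end{align*}
The expression in brackets is a multiplication operator in $\CG$ of norm at most
$Z+N-1$. By Minkowski's inequality,
\begin{align*}
h(\xi)\lesssim\int_{\R^3}\frac{f(\xi-\eta)}{|\eta|^2}\,d\eta .
\end{align*}
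Now use $\jp{\xi}^2\le2\jp{\xi-\eta}^2+2|\eta|^2$, followed by \eqref{eq:split}
and the Cauchy--Schwarz inequality:
\begin{align*}
\jp{\xi}^2h(\xi)
\lesssim\int_{\R^3}\frac{w(\xi-\eta)}{|\eta|^2}\,d\eta
+\int_{\R^3}\frac{w(\eta)}{\jp{\eta}^2}\,d\eta
\lesssim\|w\|_{\plainL\infty}+\|w\|_{\plainL2}\lesssim1 .
\end{align*}
Hence $h(\xi)\lesssim\jp{\xi}^{-2}$. Since $w$ is bounded, also
$f(\xi)\lesssim\jp{\xi}^{-2}$. Substituting these two bounds into the right-hand
side of \eqref{eq:kin}, we conclude that $f(\xi)\lesssim\jp{\xi}^{-4}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define $\Psi:\plainL2(\R^3)\to\CG$ by $\Psi u=\int\psi(\,\cdot\,,x)u(x)\,dx$.
Then $\Gamma=\Psi^*\Psi$ by \eqref{eq:den}. Moreover, $\Psi\CF=\iop(\Phi)$, as
follows from Fubini's theorem on the dense set $\plainL1\cap\plainL2$. By
Lemma \ref{lem:phi}, we may apply Lemma \ref{lem:hol} with $\sigma=4$. Therefore
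\begin{align*}
\lambda_k(\Gamma)=s_k(\Psi)^2=(2\pi)^{-3}s_k(\iop(\Phi))^2\lesssim k^{-\frac83},
\end{align*}
as claimed.
\end{proof}

\begin{remark}
The kinetic energy density operator is obtained by replacing $\psi$ with
$\nabla_x\psi$ in \eqref{eq:den}. This replaces $\Phi(\zeta)$ with the
$\CG^3$-valued function $i\zeta\,\Phi(\zeta)$, which satisfies the hypothesis of
Lemma \ref{lem:hol} with $\sigma=3$. Hence the eigenvalues of that operator are
$O(k^{-2})$, as first shown in \cite{Sob3}.
\end{remark}

\end{document}
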